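\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Sw}{{\mathbb S^{\aleph_0}}}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathbf L}
\newcommand{\cc}{\mathfrak c}
\newcommand{\cantor}{{{}^\omega 2}}
\newcommand{\baire}{{{}^\omega\omega}}
\newcommand{\restr}{{\upharpoonright}}
\newcommand{\nonM}{\operatorname{non}(\mathcal M)}
\newcommand{\cofN}{\operatorname{cof}(\mathcal N)}
\newcommand{\aE}{\mathfrak a_{\mathrm e}}
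\newcommand{\aP}{\mathfrak a_{\mathrm p}}
\newcommand{\aG}{\mathfrak a_{\mathrm g}}
\newcommand{\CH}{\textsf{\upshape CH}}
\newcommand{\ZFC}{\textsf{\upshape ZFC}}
\DeclareMathOperator{\code}{code}

\title[Universally Sacks-indestructible families in ZFC]{Universally Sacks-indestructible families without the continuum hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in \ZFC\ that there are a maximal cofinitary group and a maximal eventually different family which stay maximal after every countably supported product or iteration of Sacks forcing. This removes \CH\ from theorems of Fischer and Schembecker and of Fischer and Schrittesser. The method also shows that $\nonM=\aleph_1$ implies $\aE=\aP=\aG=\aleph_1$.

Further, we extend the theorem of Fischer and Schembecker that $\Sw$-indestructibility implies universal Sacks-indestructibility from arithmetical types of families to $\Pi^1_2$ types. This is optimal, as the implication fails for a $\Sigma^1_2$ type in the constructible universe.
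\end{abstract}

\maketitle

\section{Introduction}

Mad families, maximal eventually different (med) families and maximal cofinitary groups all exist by Zorn's lemma, but a forcing may add a real witnessing that a given family is no longer maximal. Following \cite{FSch}, we call such a real an intruder, and we call the family $\PP$-indestructible if $\PP$ forces that it has no intruders. Two questions arise for each type of family. Which kinds of indestructibility imply which others? And do indestructible families exist in \ZFC?

For mad families both questions were studied by Hru\v s\'ak \cite{Hru} and by Brendle and Yatabe \cite{BY}. Fischer, Schrittesser and T\"ornquist \cite{FST} obtained a Cohen-indestructible maximal cofinitary group in $\LL$. Our subject is the following notion from \cite{FSch}.

\begin{definition*}
A \emph{Sacks poset} is a countably supported product or iteration of Sacks forcing, of arbitrary length. A family is \emph{universally Sacks-indestructible} if it is $\PP$-indestructible for all Sacks posets $\PP$.
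\end{definition*}

Under \CH, a med family with this property was constructed by Fischer and Schrittesser \cite{FS}, and a maximal cofinitary group by Fischer and Schembecker \cite{FSch}. Strong preservation properties also follow from tightness. Tight med families \cite{FSw} and tight cofinitary groups \cite{FSS} exist under $\mathsf{MA}(\sigma\text{-centered})$. Recently, Pelayo-G\'omez \cite{PG} showed that $\mathfrak d=\aleph_1$ yields a mad family of size $\aleph_1$ which survives all $\baire$-bounding forcings. Each of these results uses a hypothesis beyond \ZFC.

Concerning the first question, the main theorem of \cite{FSch} says that if intruders are defined by arithmetical formulas, then indestructibility by the full product $\Sw$ implies universal Sacks-indestructibility. We determine how far up the projective hierarchy this is provable (Theorems~\ref{THM_Transfer} and~\ref{THM_Optimal}):

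\begin{theorem*}
Every $\Sw$-indestructible family of a $\Pi^1_2$ type is universally Sacks-indestructible. If $V=\LL$, this fails for some $\Sigma^1_2$ type.
\end{theorem*}

Our principal result concerns the second question. For med families and cofinitary groups no hypothesis is needed (Corollaries~\ref{COR_MED} and~\ref{COR_MCG}):

\begin{theorem*}[\ZFC]
There are a universally Sacks-indestructible med family and a universally Sacks-indestructible maximal cofinitary group. The group is free, and it even stays maximal as an eventually different family of permutations.
\end{theorem*}

The shape of the construction is due to Horowitz and Shelah \cite{HS1,HS2}; see also Schrittesser's simplification \cite{Sch}. One starts with a perfect eventually different family $\{c_z\mid z\in\cantor\}$ and changes each $c_z$ on a sparse set, so that it meets one potential intruder infinitely often. The free group action and the surgery on generators in Section~\ref{SEC_MCG} also come from these papers. However, the families built there contain perfect sets, so every new real destroys them. We therefore use only the indices $z$ from a set $Z$ without perfect subsets. This set may have size less than $\cc$, so we cannot assign an index to each name for an intruder. The main new ingredient is a guessing principle, provable in \ZFC, which replaces the enumeration of names (Theorem~\ref{THM_Guess}).

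A Baire category version of the argument produces small witnesses. Let $\aE$, $\aP$ and $\aG$ be the least sizes of a med family, a maximal eventually different family of permutations and a maximal cofinitary group. Kastermans and Zhang \cite{KZ} derived $\aG=\aleph_1$ from a diamond principle. We obtain the following counterpart of the theorem of Pelayo-G\'omez (Corollary~\ref{COR_Small}):

\begin{theorem*}
If $\nonM=\aleph_1$, then $\aE=\aP=\aG=\aleph_1$, with witnesses that are indestructible by every forcing which preserves non-meager sets.
\end{theorem*}

The paper is organized as follows. Section~\ref{SEC_Prelim} collects facts about Sacks posets, slaloms and measure. In Section~\ref{SEC_Main} we prove the theorem on $\Pi^1_2$ types, its optimality and the guessing principle. Section~\ref{SEC_Constr} begins with a construction common to both types of families, which is applied to med families in Section~\ref{SEC_MED} and to cofinitary groups in Section~\ref{SEC_MCG}. Section~\ref{SEC_Small} treats witnesses of size $\aleph_1$, and Section~\ref{SEC_Other} records what we leave open.

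\section{Preliminaries}\label{SEC_Prelim}

Let $C:={}^\omega(\cantor)$. A \emph{cube} is a set $\prod_{i<\omega}P_i\subseteq C$ whose sides $P_i$ are non-empty and perfect. We identify $\Sw$ with the set of cubes, ordered by inclusion, and write $\dot s$ for the generic element of $C$. Every cube is homeomorphic to $C$ by a coordinatewise map, and such a map respects subcubes. In forcing extensions, Borel sets and functions are interpreted by their codes.

We use continuous reading of names in the following form.

\begin{lemma}[{\cite[Lemma~4]{FS}; see \cite[Section~2]{FSch}}]\label{LEM_Reading}
Let $\PP$ be a Sacks poset, $p\in\PP$ and $\dot g$ a name for a real.
\begin{enumerate}
\item There is a continuous $G:C\to\baire$ such that for every cube $Q$ some $r\le p$ forces $\dot g\in G[Q]$.
\item If $\PP=\Sw$, there are a cube $Q\subseteq p$ and a continuous $G:Q\to\baire$ with $Q\Vdash\dot g=G(\dot s)$.
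\end{enumerate}
\end{lemma}

By (1) and $\Pi^1_1$-absoluteness we have:

\begin{corollary}\label{COR_Cover}
Let $\B$ be a family of Borel subsets of $\baire$. Assume that every continuous $G:C\to\baire$ maps some cube into some member of $\B$. Then every Sacks poset forces that $\B$ covers $\baire$.
\end{corollary}

Next, let $X:=\cantor\times C$. This is a compact group under addition modulo~$2$, with Haar probability measure $\mu$. We regard $C$ as the subgroup $\{0\}\times C$. Throughout, $\kappa:=\cofN$, so $\aleph_1\le\kappa\le\cc$.

\begin{definition}
Let $H$ be countable and $2\le m<\omega$. An \emph{$m$-slalom} in $H$ is a sequence $S$ of subsets of $H$ with $|S(n)|\le m^n$. It \emph{captures} $f\in{}^\omega H$ if $f(n)\in S(n)$ for all $n<\omega$.
\end{definition}

\begin{lemma}\label{LEM_cofN}\
\begin{enumerate}
\item \textup{(Bartoszy\'nski; see \cite[Section~2.3]{BJ})} If $H$ is countably infinite, the least number of $m$-slaloms needed to capture all elements of ${}^\omega H$ is $\kappa$.
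\item \textup{(Cicho\'n, Kamburelis, Pawlikowski \cite{CKP})} The measure algebra of $X$ has a dense subset of size $\kappa$.
\end{enumerate}
\end{lemma}

Shrink each member of a dense set as in (2) to a non-empty compact set all of whose non-empty relatively open subsets have positive measure. Call the resulting family $\D$. If $D\in\D$ is contained in a compact set modulo a null set, then it is contained in it outright. Hence every set of positive measure contains a member of $\D$.

Sets of positive measure contain cubes (see \cite[Section~1.1]{CP}). We need a version of this fact with many translates of a single cube.

\begin{lemma}\label{LEM_Thin}
Let $A\subseteq X$ have positive measure, let $H$ be countable and discrete, and let $F_n:A\to H$ be measurable for $n<\omega$. Then there are $D\in\D$, a cube $Q$ and sets $E_n\subseteq Q$ of size $2^n$ such that $D+Q\subseteq A$, every $F_n$ is continuous on $D+Q$, and
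\[
F_n[\xi+Q]=F_n[\xi+E_n]\quad\text{for all }\xi\in D\text{ and }n<\omega.
\]
In particular, $\xi\mapsto F_n[\xi+Q]$ is a locally constant map from $D$ to $[H]^{\le 2^n}$.
\end{lemma}

\begin{proof}
By Lusin's theorem choose a compact $K\subseteq A$ of positive measure on which all $F_n$ are continuous. By compactness there are clopen subgroups $V_0\supseteq V_1\supseteq\dots$ of $X$ such that $F_n\restr K$ is constant on each coset of $V_n$. Let $i:\omega\to\omega$ take every value infinitely often.

Set $K_0:=K$. Recursively choose distinct $e_n\in V_n\cap C$ having exactly one non-zero entry, which lies in the $i(n)$-th factor of $C$, such that $K_{n+1}:=K_n\cap(K_n+e_n)$ has measure greater than $\mu(K)/2$. This is possible because $\mu(K_n\cap(K_n+e))\to\mu(K_n)$ as $e\to0$.

Let $E_n$ be the group generated by $e_0,\dots,e_{n-1}$, and let $Q$ be the closure of $\bigcup_nE_n$. By the choice of $i$, $Q$ is a cube. Choose $D\in\D$ with $D\subseteq\bigcap_nK_n$. Inductively $K_n+E_n\subseteq K$, so $D+Q\subseteq K$. The displayed equation follows from $Q\subseteq E_n+V_n$.
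\end{proof}

\begin{corollary}\label{COR_Homog}
If $A\subseteq C$ is coanalytic, then every cube has a subcube which is contained in $A$ or disjoint from $A$.
\end{corollary}

\begin{proof}
We may assume that the cube is $C$. Apply Lemma~\ref{LEM_Thin} to $\cantor\times A$ or to its complement, whichever has positive measure.
\end{proof}

\section{Main Results}\label{SEC_Main}

\subsection{Types beyond the arithmetical ones}

For arithmetical formulas the following definition is that of \cite{FSch}.

\begin{definition}
A \emph{type} consists of formulas $\psi_n(w_0,\dots,w_n)$ and $\chi_n(v,w_1,\dots,w_n)$ for $n<\omega$. A set $\F$ of reals is of this type if every $\psi_n$ holds of all tuples of distinct members of $\F$. A real $g$ is an \emph{intruder} for $\F$ if $\chi_n(g,f_1,\dots,f_n)$ holds for all $n$ and all distinct $f_1,\dots,f_n\in\F$. The type is $\Pi^1_2$ (respectively $\Sigma^1_2$) if all $\chi_n$ are. We put no restriction on the $\psi_n$.
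\end{definition}

\begin{lemma}\label{LEM_Absolute}
Let $\theta$ be a $\Sigma^1_2$ formula with real parameters, let $G:C\to\baire$ be continuous, and assume that the cube $P$ forces $\theta(G(\dot s))$. Then there is a cube $Q\subseteq P$ such that $\forall x\in Q\ \theta(G(x))$ holds in every forcing extension.
\end{lemma}

\begin{proof}
Write $\theta(v)$ as $\exists u\,\varphi(v,u)$, where $\varphi$ is $\Pi^1_1$. After shrinking $P$, Lemma~\ref{LEM_Reading}(2) gives a continuous $G':P\to\baire$ such that $P$ forces $\dot s$ into the coanalytic set
\[
A:=\{x\in P\mid\varphi(G(x),G'(x))\}.
\]
Let $Q\subseteq P$ be as in Corollary~\ref{COR_Homog}. The statement $Q\cap A=\emptyset$ is $\Pi^1_2$. If it held, then by Shoenfield absoluteness $Q$ would force $\dot s\notin A$. Thus $Q\subseteq A$, and this $\Pi^1_1$ statement persists to all forcing extensions.
\end{proof}

\begin{theorem}\label{THM_Transfer}
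Every $\Sw$-indestructible family $\F$ of a $\Pi^1_2$ type is universally Sacks-indestructible.
\end{theorem}

\begin{proof}
Suppose a condition $p$ in a Sacks poset forces that $\dot g$ is an intruder for $\F$. Take $G$ as in Lemma~\ref{LEM_Reading}(1). By assumption there are $n$, distinct $f_1,\dots,f_n\in\F$ and a cube which forces $\neg\chi_n(G(\dot s),f_1,\dots,f_n)$. Apply Lemma~\ref{LEM_Absolute} to this formula to obtain $Q$. Some $r\le p$ forces $\dot g\in G[Q]$, and hence $\neg\chi_n(\dot g,f_1,\dots,f_n)$. This is a contradiction.
\end{proof}

For optimality we use a dichotomy from Kanovei's analysis of generalized Sacks iterations \cite{Kan}. We include a proof of the case we need.

\begin{lemma}\label{LEM_Dichotomy}
Let $Q$ be a cube, $G:Q\to\cantor$ continuous and $I\subseteq\omega$. Then on some subcube either $x\restr I$ determines $G(x)$, or $G(x)$ determines $x(j)$ for some fixed $j\notin I$.
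\end{lemma}

\begin{proof}
Recall the usual fusion for $\Sw$ (see \cite[Section~2]{FSch}). At stage $n$ each of the first $n$ sides of the current cube is cut into finitely many clopen portions. This cuts the cube into finitely many \emph{pieces}. We may then shrink the portions and the remaining sides finitely often before going on. Say that $G$ \emph{ignores} $j$ on a cube if $G(x)=G(x')$ whenever $x,x'$ lie in that cube and differ only at $j$.

First assume that for each $j\notin I$ the cubes on which $G$ ignores $j$ are dense below $Q$. At stage $j\notin I$ of a fusion make $G$ ignore $j$ on every piece. The pieces are determined by coordinates below $j$, so $G$ then ignores $j$ on the whole cube. On the resulting fusion $G$ ignores all $j\notin I$, so by continuity $x\restr I$ determines $G(x)$.

Otherwise, after shrinking $Q$, some $j\notin I$ is ignored on no subcube. Consider two pieces $R,R'$ at some stage of a fusion whose $j$-th sides are disjoint. There are $x\in R$ and $x'\in R'$ with $G(x)\ne G(x')$ which agree in all coordinates where $R$ and $R'$ have the same side. Indeed, otherwise $G$ would ignore $j$ on $R$. Shrinking around $x$ and $x'$, we achieve $G[R]\cap G[R']=\emptyset$. Do this at every stage for all such pairs. On the resulting fusion $x(j)\neq x'(j)$ implies $G(x)\ne G(x')$.
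\end{proof}

\begin{theorem}\label{THM_Optimal}
Assume $V=\LL$. Then there is a family of a $\Sigma^1_2$ type which is $\Sw$-indestructible, but is destroyed by the two-step iteration of Sacks forcing.
\end{theorem}

\begin{proof}
Let $\F$ be the set of all ground model reals, and let all formulas other than $\chi_1$ be $\top$. Let $\chi_1(v,f)$ say that $v$ codes a pair $(v_0,v_1)\in\cantor\times\cantor$ and that, if $f$ codes a continuous map $f^*:\cantor\times\cantor\to\cantor$, then
\begin{enumerate}[(i)]
\item $v_0\ne f^*(0,0)$ and $v_1\ne f^*(v_0,0)$,
\item $f^*(v_0,v_1)\in\LL$ or $v_0\in\LL[f^*(v_0,v_1)]$.
\end{enumerate}
This formula is $\Sigma^1_2$. In the iterated Sacks extension $\LL[s_0][s_1]$ every non-constructible real constructs $s_0$ (see \cite{Mil,Kan}), so $(s_0,s_1)$ is an intruder.

Now let $s$ be $\Sw$-generic, and suppose $(v_0,v_1)\in\LL[s]$ is an intruder. Write $a\preceq b$ if $a$ is the image of $b$ under a continuous map $\cantor\to\cantor$ coded in $\LL$. By compactness the dependencies in Lemma~\ref{LEM_Dichotomy} are given by continuous maps on closed sets, and these extend to the whole space.

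By (i), $v_0\notin\LL$. So by genericity, Lemma~\ref{LEM_Reading}(2) and Lemma~\ref{LEM_Dichotomy} with $I=\emptyset$ give $i$ with $s(i)\preceq v_0$. By (i) again, $v_1\not\preceq s(i)$. So the same lemmata with $I=\{i\}$ give $j\ne i$ with $s(j)\preceq v_1$. Now (ii) yields $v_0\in\LL[s(j)]$. Hence $s(i)\in\LL[s(j)]$, contradicting mutual genericity.
\end{proof}

\subsection{A guessing principle}

A \emph{word} is a finite, possibly empty, sequence $z_1^{\epsilon_1}\cdots z_k^{\epsilon_k}$ with \emph{letters} $z_j\in\cantor$ and exponents $\epsilon_j=\pm1$. Let $Y$ be the one-point compactification of the space $\bigsqcup_k(\cantor\times\{\pm1\})^k$ of words, with added point $\infty$. It is zero-dimensional and metrizable. Fix a compatible metric $d$ such that $d(w,w')\le2^{-n}$ whenever $w,w'$ have the same length and exponents and their corresponding letters agree below $n$. For $Z\subseteq\cantor$ let $Y_Z$ be the set of words all of whose letters are in $Z$.

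\begin{definition}\label{DEF_K}
Let $\mathcal L$ be a family of subsets of $\cantor$ and $Z:=\cantor\setminus\bigcup\mathcal L$. The family $\K(\mathcal L)$ consists of the singletons $\{w\}$ for $w\in Y_Z\cup\{\infty\}$ and of the non-empty sets of the form
\[
N(k,j,L):=\{w\mid w\text{ has length $k$ and its $j$-th letter is in }L\},
\]
where $1\le j\le k$ and $L\in\mathcal L$.
\end{definition}

Note that $\K(\mathcal L)$ covers $Y$, and that each of its members is a singleton or disjoint from $Y_Z$.

\begin{theorem}\label{THM_Guess}
Let $H$ be a countably infinite set. There are $Z\subseteq\cantor$ and, for each $z\in Z$, a real $v_z\in\cantor$, a non-empty closed set $N_z\subseteq Y$ and a $4$-slalom $S_z$ in $H$ such that:
\begin{enumerate}
\item the $v_z$ are pairwise distinct,
\item every $N_z$ is a singleton or disjoint from $Y_Z$,
\item for all Borel maps $y:X\to Y$ and $F_n:X\to H$ $(n<\omega)$ there are $z\in Z$ and a cube $Q$ such that for all $x\in Q$ and $n<\omega$
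\[
y(v_z,x)\in N_z\quad\text{and}\quad F_n(v_z,x)\in S_z(n).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Step 1: Sieves.}
For $U\subseteq{}^{<\omega}2$ let $[U]$ be the set of reals extending a member of $U$. An \emph{$n$-sieve} on $D\in\D$ is a locally constant map $U:D\to[{}^{<\omega}2]^{\le2^n}$ such that
\begin{enumerate}[(S1)]
\item every member of every $U(\xi)$ has more than $n$ ones,
\item $\mu(\{\xi\in D\mid r\in[U(\xi)]\})\le16^{-n}$ for all $r\in\cantor$.
\end{enumerate}
As $D$ is compact, there are only countably many sieves on $D$. By Lemma~\ref{LEM_cofN} we may therefore list pairs $(D_\alpha,R_\alpha)$ for $\alpha<\kappa$ with the following properties. We have $D_\alpha\in\D$, and $R_\alpha(n)$ is a set of at most $2^n$ many $n$-sieves on $D_\alpha$. Moreover, whenever $D\in\D$ and $U_n$ is an $n$-sieve on $D$ for each $n$, there is $\alpha$ such that $D_\alpha=D$ and $R_\alpha$ captures $\langle U_n\mid n<\omega\rangle$.

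For $\xi\in D_\alpha$ set
\[
L_\alpha(\xi):=\bigcap_{n<\omega}\ \bigcup_{U\in R_\alpha(n)}[U(\xi)].
\]
The set $\{(\xi,r)\mid r\in L_\alpha(\xi)\}$ is compact. Hence so is
\[
\Delta:=\{(\xi,\xi')\in D_\alpha^2\mid L_\alpha(\xi)\cap L_\alpha(\xi')\ne\emptyset\}.
\]
We claim that $\Delta$ is null. Let $U,U'\in R_\alpha(n)$. If $[U(\xi)]$ meets $[U'(\xi')]$, then either $s^\frown0^\omega\in[U'(\xi')]$ for some $s\in U(\xi)$, or the symmetric statement holds. By (S2) and Fubini's theorem, this happens on a set of pairs $(\xi,\xi')$ of measure at most $2\cdot2^n\cdot16^{-n}$. There are at most $4^n$ pairs $U,U'$. So $\Delta$ has measure at most $2^{1-n}$ for every $n$, which proves the claim.

The pairs $(\xi,\xi')$ with the same first coordinate also form a closed null set. By the choice of $\D$, the space $D_\alpha$ is perfect and closed null subsets of $D_\alpha^2$ are nowhere dense. Mycielski's theorem \cite[19.1]{Kec} now gives a Cantor set $P_\alpha^*\subseteq D_\alpha$ whose points $\xi$ have pairwise distinct first coordinates and pairwise disjoint sets $L_\alpha(\xi)$.

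\textbf{Step 2: The set $Z$.}
By recursion on $\alpha<\kappa$ we choose a Cantor set $P_\alpha\subseteq P^*_\alpha$ and a real $z_\alpha$. We write $L_\alpha:=\bigcup_{\xi\in P_\alpha}L_\alpha(\xi)$, which is compact.

The set $P_\alpha^*$ splits into $\cc$ many disjoint Cantor sets, and $|\alpha|<\cc$. So we can choose $P_\alpha$ such that $z_\beta\notin L_\alpha$ for all $\beta<\alpha$. Thinning $P_\alpha$ by a Cantor scheme, we also arrange that for each $n$ the locally constant map $\xi\mapsto\bigcup_{U\in R_\alpha(n)}U(\xi)$ takes at most $2^n$ values on $P_\alpha$. Then for each $n$ there are at most $8^n$ finite sequences, each with more than $n$ ones, such that every element of $L_\alpha$ extends one of them.

Identify $f\in\baire$ with $0^{f(0)}10^{f(1)}1\ldots\in\cantor$. We have just seen that a single $8$-slalom captures all elements of $L_\alpha$. By Lemma~\ref{LEM_cofN}(1) there is $z_\alpha\in\baire$ outside $\bigcup_{\beta\le\alpha}L_\beta\cup\{z_\beta\mid\beta<\alpha\}$. This completes the recursion.

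Let $Z:=\cantor\setminus\bigcup_{\alpha<\kappa}L_\alpha$ and $\K:=\K(\{L_\alpha\mid\alpha<\kappa\})$. Every $z_\alpha$ is in $Z$. So $\kappa\le|Z|=|\K|\le\cc$.

\textbf{Step 3: The guesses.}
Let $\mathcal P:=\D\cup\{P_\alpha\mid\alpha<\kappa\}$. The points of any $P\in\mathcal P$ have $\cc$ many different first coordinates. For $P\in\mathcal P$ let $H_P$ be the countable set of locally constant maps $P\to[H]^{<\omega}$, and fix $\kappa$ many $2$-slaloms in $H_P$ which capture all of ${}^\omega H_P$.

There are exactly $|Z|$ triples $(N,P,T)$ with $N\in\K$, $P\in\mathcal P$ and $T$ one of the slaloms fixed for $P$. List them as $(N_z,P^z,T_z)$ for $z\in Z$. By a recursion of length $|Z|\le\cc$ choose $\xi_z=(v_z,x_z)\in P^z$ with pairwise distinct $v_z$. Put
\[
S_z(n):=\bigcup\{a(\xi_z)\mid a\in T_z(n)\text{ and }|a(\xi_z)|\le2^n\}.
\]
Then $S_z$ is a $4$-slalom, and (1) and (2) hold.

\textbf{Step 4: Verification of (3).}
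Let $y$ and the $F_n$ be given. It suffices to find $N\in\K$, $P\in\mathcal P$ and a cube $Q$ such that
\begin{enumerate}
\item[$(*)$] $y[P+Q]\subseteq N$, and for each $n$ the map $a_n:\xi\mapsto F_n[\xi+Q]$ is locally constant on $P$ with values of size at most $2^n$.
\end{enumerate}
Indeed, there is then $z$ such that $N_z=N$, $P^z=P$ and $T_z$ captures $\langle a_n\mid n<\omega\rangle$. This $z$ and the cube $x_z+Q$ satisfy (3).

If $y^{-1}[N]$ has positive measure for some $N\in\K$, then Lemma~\ref{LEM_Thin} applied to this set gives $(*)$. So assume that all these sets are null. Since $\K$ covers $Y$, all fibers of $y$ are null. Thus there is $k\ge1$ such that the set $A'$ of all $\xi$ for which $y(\xi)$ is a word of length $k$ has positive measure.

For $\xi\in A'$ let $t_j(\xi)$ be the $j$-th letter of $y(\xi)$. Let $J_j$ be the countable set of reals which are eventually zero or have a non-null preimage under $t_j$. On the set of $\xi\in A'$ with $t_j(\xi)\in J_j$ for all $j$, the map $y$ takes only countably many values, so this set is null. Hence there are $j$ and a compact $A\subseteq A'$ of positive measure on which $t:=t_j$ is continuous and takes no value in $J_j$.

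The image of $\mu\restr A$ under $t$ has no atoms, and $t[A]$ is a compact set of reals with infinitely many ones. So for each $n$ we can choose $l_n$ such that $t(\xi)\restr l_n$ has more than $n$ ones for all $\xi\in A$, and
\[
\mu(\{\xi\in A\mid t(\xi)\restr l_n=s\})\le32^{-n}\quad\text{for all }s\in{}^{l_n}2.
\]
Apply Lemma~\ref{LEM_Thin} to $A$ and the maps $\xi\mapsto(F_n(\xi),t(\xi)\restr l_n)$ to obtain $D$, $Q$ and the sets $E_n$. For $\xi\in D$ let
\[
U_n(\xi):=\{t(\xi+q)\restr l_n\mid q\in Q\}=\{t(\xi+e)\restr l_n\mid e\in E_n\}.
\]
Then $U_n$ is an $n$-sieve on $D$. Here (S2) follows from the translation invariance of $\mu$, as $|E_n|\cdot32^{-n}=16^{-n}$.

Choose $\alpha$ such that $D_\alpha=D$ and $R_\alpha$ captures $\langle U_n\mid n<\omega\rangle$. For all $\xi\in P_\alpha$ and $q\in Q$ we have $t(\xi+q)\in L_\alpha(\xi)\subseteq L_\alpha$. So $(*)$ holds with $P:=P_\alpha$ and $N:=N(k,j,L_\alpha)$.
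\end{proof}

\section{Constructing Sacks-indestructible families in ZFC}\label{SEC_Constr}

We first carry out the part of the construction which does not depend on the type of family. Functions are identified with their graphs.

Suppose $\omega$ is partitioned into non-empty finite sets $I_n$, and write $\ell(a):=n$ for $a\in I_n$. The \emph{level} of a pair $u=(a,b)$ is $\ell(u):=\ell(a)$, and its \emph{support} is $\{\ell(a),\max(\ell(a),\ell(b))\}$. A set of pairs is \emph{sparse} if its members have pairwise disjoint supports. Sparse sets are partial functions, and every infinite partial function has an infinite sparse subset. A partial function $g$ is \emph{wide} if $|g\restr I_n|$ tends to infinity, and \emph{thick} if $|g\restr I_n|$ is unbounded.

\begin{definition}
A \emph{frame} consists of such a partition, an infinite set $\Omega\subseteq\omega\times\omega$, a map $\pi:\Omega\to Y$ and a Borel assignment of partial functions $c_w\subseteq\Omega$ to the points $w\in Y$, such that for each $w$
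\begin{equation}\label{EQ_Frame}
d(\pi(u),w)\le2^{-\ell(u)}\quad\text{for all but finitely many }u\in c_w.
\end{equation}
A \emph{graft system} for the frame is a family $\langle h_z\mid z\in Z\rangle$ with $Z\subseteq\cantor$ such that
\begin{enumerate}[(G1)]
\item each $h_z$ is a sparse subset of $\Omega$,
\item $\ell[h_z]\cap\ell[h_{z'}]$ is finite for $z\ne z'$,
\item $h_z\cap c_w$ is finite for all $z\in Z$ and $w\in Y_Z$.
\end{enumerate}
It \emph{catches} $g$ if $g\cap h_z$ is infinite for some $z\in Z$, or $g\cap c_w$ is thick for some $w\in Y_Z$.
\end{definition}

Fix a bijection $\code:{}^{<\omega}2\to\omega$. For $v\in\cantor$ let $B_v:=\{\code(v\restr n)\mid n<\omega\}$. These sets are infinite and pairwise almost disjoint.

\begin{lemma}\label{LEM_Limit}
Given a frame, one can assign in a Borel way to each $v\in\cantor$ and each wide partial function $g\subseteq\Omega$ a point $w=y(v,g)\in Y$ and a set $g^v\subseteq g$ such that
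\begin{enumerate}
\item $\ell[g^v]\subseteq B_v$,
\item $g^v\cap\pi^{-1}[O]$ is infinite for every neighborhood $O$ of $w$,
\item $g^v\cap c_w=\emptyset$, unless $g\cap c_w$ is thick.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $g':=\{u\in g\mid\ell(u)\in B_v\}$ is thick, and if a thick set is split into finitely many parts, then one part is thick. Fix a refining sequence of finite clopen partitions of $Y$ whose mesh tends to $0$. From each partition choose the first cell $O$ inside the previously chosen cell for which $g'\cap\pi^{-1}[O]$ is thick. Let $w$ be the point in all chosen cells. Put $g^v:=g'$ if $g\cap c_w$ is thick, and $g^v:=g'\setminus c_w$ otherwise.
\end{proof}

\begin{theorem}\label{THM_Graft}
Every frame has a graft system which catches every wide partial function $g\subseteq\Omega$, in the ground model and in every extension by a Sacks poset.
\end{theorem}

\begin{proof}
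Apply Theorem~\ref{THM_Guess} with $H:=[\Omega]^{<\omega}$. Fix $z\in Z$. Call a pair $(n,F)$ with $F\in S_z(n)$ \emph{admissible} for $z$ if
\begin{enumerate}[(i)]
\item $F$ is sparse, $|F|=4^{n+1}$ and $\ell[F]\subseteq B_{v_z}$,
\item $d(\pi(u),N_z)\le2^{-n}$ for all $u\in F$,
\item $F\cap c_w=\emptyset$ in case $N_z=\{w\}$ with $w\in Y_Z$.
\end{enumerate}
Go through the admissible pairs $(n,F)$ in order of increasing $n$. From each $F$ select one point whose support is disjoint from the supports of all points selected earlier. To see that this is possible, note that fewer than $\sum_{m\le n}4^m<4^{n+1}/3$ points were selected earlier. Their supports contain fewer than $4^{n+1}$ numbers, and each number excludes at most one point of $F$. Let $h_z$ be the set of selected points.

Clearly (G1) holds, and (G2) holds because the $v_z$ are distinct. For (G3) let $w\in Y_Z$. If $w\in N_z$, then $N_z=\{w\}$ and $h_z\cap c_w=\emptyset$ by (iii). Otherwise $d(w,N_z)>0$. By (ii), $d(\pi(u),N_z)$ tends to $0$ as $u$ runs through $h_z$. By \eqref{EQ_Frame}, $\pi(u)$ tends to $w$ as $u$ runs through $c_w$. Thus $h_z\cap c_w$ is finite.

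Code subsets of $\Omega$ by reals. Let $\B$ consist of the following Borel sets: the set of reals not coding a wide partial function, the sets $\{g\mid g\cap h_z\text{ is infinite}\}$ for $z\in Z$, and the sets $\{g\mid g\cap c_w\text{ is thick}\}$ for $w\in Y_Z$. It remains to verify the hypothesis of Corollary~\ref{COR_Cover}, which for constant maps also gives the claim about the ground model.

Let $G$ be continuous on $C$. By Corollary~\ref{COR_Homog} we may assume that every $G(x)$ is a wide partial function contained in $\Omega$. Set $y(v,x):=y(v,G(x))$. Let $F_n(v,x)$ be the first sparse $F\subseteq G(x)^v$ of size $4^{n+1}$, in a fixed enumeration of $H$, such that $d(\pi(u),y(v,x))\le2^{-n}$ for all $u\in F$. By Lemma~\ref{LEM_Limit} these maps are well-defined and Borel. Let $z$ and $Q$ be given by Theorem~\ref{THM_Guess}(3).

Let $x\in Q$ and $w:=y(v_z,x)\in N_z$. One possibility is that $N_z=\{w\}\subseteq Y_Z$ and $G(x)\cap c_w$ is thick. In every other case, Lemma~\ref{LEM_Limit} shows that all pairs $(n,F_n(v_z,x))$ are admissible for $z$. Each of them contributes a new point of $G(x)$ to $h_z$, so $G(x)\cap h_z$ is infinite. Hence $G[Q]$ is covered by at most two members of $\B$. By Corollary~\ref{COR_Homog}, $G$ maps a subcube of $Q$ into one of them.
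\end{proof}

\subsection{Eventually different families}\label{SEC_MED}

A family $\F\subseteq\baire$ is \emph{eventually different} if $f\cap f'$ is finite for all distinct $f,f'\in\F$. It is maximal iff every $g\in\baire$ has infinite intersection with some member of $\F$.

We use the following frame. Let $|I_n|=n+1$ and $\Omega:=\omega\times\omega$. Identify $z\in\cantor$ with the word $z^{+1}$ and put
\[
c_z(a):=\code(z\restr\ell(a)),\qquad\pi(a,\code(s)):=s^\frown0^\omega.
\]
For all other $w\in Y$ let $c_w:=\emptyset$. Then \eqref{EQ_Frame} holds, and every $g\in\baire$ is wide.

\begin{lemma}\label{LEM_MED}
For every graft system $\langle h_z\mid z\in Z\rangle$ for this frame there is an eventually different family $\{f_z\mid z\in Z\}$ with the following property. In any forcing extension, each $g\in\baire$ caught by the system has infinite intersection with some $f_z$.
\end{lemma}

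\begin{proof}
Let $f_z$ agree with $h_z$ on the domain of $h_z$, and with $c_z$ elsewhere. For $z\ne z'$ we have
\[
f_z\cap f_{z'}\subseteq(c_z\cap c_{z'})\cup(h_z\cap h_{z'})\cup(h_z\cap c_{z'})\cup(c_z\cap h_{z'}).
\]
The first set is finite by definition, the second by (G2) and the last two by (G3). If $g\cap h_z$ is infinite, then so is $g\cap f_z$. If $g\cap c_z$ is thick, then so is $g\cap f_z$, because $f_z$ and $c_z$ differ in at most one point of each $I_n$.
\end{proof}

Together with Theorem~\ref{THM_Graft} this gives:

\begin{corollary}\label{COR_MED}
There is a universally Sacks-indestructible med family.
\end{corollary}

\subsection{Maximal cofinitary groups}\label{SEC_MCG}

A group of permutations of $\omega$ is \emph{cofinitary} if all of its elements other than the identity have finitely many fixed points. Equivalently, it is an eventually different family. So a cofinitary group which is a maximal eventually different family of permutations is a maximal cofinitary group.

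We begin with an action of a free group as in \cite{HS2,Sch}. Free groups are residually finite. So for each $n$ there is a homomorphism $\rho_n$ from the free group on the set ${}^n2$ into a finite group $I_n$ which is injective on reduced words of length at most $n$. Enlarging the groups, we may assume $|I_n|\ge n+\sum_{m<n}|I_m|$. Identify $\omega$ with the disjoint union of the $I_n$, and let
\[
\Omega:=\{(a,b)\mid\ell(a)\le\ell(b)\}.
\]
For a word $w$ let $w\restr n$ be obtained by restricting each letter to $n$. For reduced $w$ define a permutation $c_w$ of $\omega$ by
\[
c_w(a):=\rho_n(w\restr n)\cdot a\quad\text{for }a\in I_n.
\]
This is an action of the free group on $\cantor$ which leaves each $I_n$ invariant. For all other $w\in Y$ let $c_w:=\emptyset$.

Suppose $a,b\in I_n$ and $b=\rho_n(t)\cdot a$ for a reduced word $t$ over ${}^n2$ of length at most $n$. Then $t$ is unique, and we let $\pi(a,b)$ be $t$ with each letter extended by zeros. In all other cases let $\pi(a,b):=\infty$.

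If $w$ is reduced, then for all large $n$ the word $w\restr n$ is reduced and of length at most $n$. Hence \eqref{EQ_Frame} holds, and we have defined a frame. For the same reason $c_w$ has only finitely many fixed points if $w$ is reduced and non-empty.

Now let $\langle h_z\mid z\in Z\rangle$ be a graft system for this frame. For $z\in Z$ let $\tau_z$ exchange $a$ with $c_z^{-1}(b)$ for every $(a,b)\in h_z$, and fix all other numbers. By (G1) this is a well-defined permutation, which moves at most two points of each $I_n$. Set
\[
f_z:=c_z\circ\tau_z,
\]
so that $h_z\subseteq f_z$. Let $w\mapsto f_w$ be the induced homomorphism on the free group on $Z$, and let $\Gamma$ be its range.

\begin{lemma}\label{LEM_Cofinitary}
If $w\in Y_Z$ is reduced and non-empty, then $f_w$ has finitely many fixed points. Thus $\Gamma$ is cofinitary and freely generated by the $f_z$.
\end{lemma}

\begin{proof}
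Conjugating, we may assume that $w$ is cyclically reduced. Let $k$ be its length and $Z_0$ its set of letters. Call a reduced word over $Z_0$ \emph{short} if its length is at most $k+1$. By (G1)--(G3) there is $n_0$ such that for all $n\ge n_0$:
\begin{enumerate}[(a)]
\item if $t$ is short and non-empty, then $c_t$ has no fixed point in $I_n$,
\item there is at most one pair $(z,u)$ with $z\in Z_0$, $u\in h_z$ and $\ell(u)=n$,
\item for such a pair, $u\notin c_t$ for all short $t$.
\end{enumerate}

Consider the graph with an edge $p\to f_z(p)$ labelled $z$ for all $p\in\omega$ and $z\in Z_0$. Traversing this edge forwards reads $z$, and traversing it backwards reads $z^{-1}$. Call the edge \emph{old} if $f_z(p)=c_z(p)$, and \emph{new} otherwise. An old edge stays within one $I_n$. A new edge labelled $z$ belongs to some $u=(a,b)\in h_z$, in the sense that it is one of
\[
a\to b,\qquad c_z^{-1}(b)\to c_z(a).
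\]
We call $a$ and $c_z(a)$ the \emph{near ends} of these edges, and $b$ and $c_z^{-1}(b)$ their \emph{far ends}. The near ends lie in $I_{\ell(a)}$ and the far ends in $I_{\ell(b)}$.

Evaluating $f_w$ letter by letter at a fixed point gives a closed walk of length $k$, which we regard cyclically. Each vertex of the walk is the image of the starting point under one of $k$ fixed permutations. So for all but finitely many fixed points the walk stays in $\bigcup_{n\ge n_0}I_n$. We show that there is no such walk.

Suppose there is one, and let $n$ be least such that it visits $I_n$. By (a) it uses a new edge with an end in $I_n$. If such an edge belongs to $(a,b)$, then $n\le\ell(a)\le\ell(b)$ by the minimality of $n$, so $\ell(a)=n$. By (b), all such edges of the walk have the same label $z$ and belong to the same $(a,b)\in h_z$.

Replacing $w$ by $w^{-1}$ if necessary, we may assume that the walk traverses one of these edges towards its near end $q$. It then follows old edges, reading a reduced word $t$ of length less than $k$, until it enters a new edge at $q'=c_t(q)\in I_n$. If it enters that edge at the far end, then $q\in\{a,c_z(a)\}$ and $q'\in\{b,c_z^{-1}(b)\}$. This gives $b=c_{t'}(a)$ for a short word $t'$, contradicting (c).

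So it enters at the near end, and $q,q'\in\{a,c_z(a)\}$. The step arriving at $q$ reads $z^{-1}$ if $q=a$, and $z$ if $q=c_z(a)$. The step leaving $q'$ reads $z$ if $q'=a$, and $z^{-1}$ if $q'=c_z(a)$. There are three cases.
\begin{enumerate}[$\circ$]
\item If $q=q'$, then $t$ is empty by (a), and these two steps cancel.
\item If $q=a$ and $q'=c_z(a)$, then $t=z$ by (a), which cancels the arriving step.
\item If $q=c_z(a)$ and $q'=a$, then $t=z^{-1}$ by (a), which cancels the arriving step.
\end{enumerate}
Each case contradicts that $w$ is cyclically reduced.
\end{proof}

\begin{lemma}\label{LEM_Maximal}
In any forcing extension, let $g\in\baire$ be injective. Then $g\cap\Omega$ is wide. If the graft system catches $g\cap\Omega$, then $g\cap f$ is infinite for some $f\in\Gamma$.
\end{lemma}

\begin{proof}
At most $\sum_{m<n}|I_m|$ points of $I_n$ are mapped by $g$ into $\bigcup_{m<n}I_m$. So $g\cap\Omega$ has at least $n$ points of level $n$.

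If $g\cap h_z$ is infinite, then so is $g\cap f_z$. Now assume that $g\cap c_w$ is thick, where $w\in Y_Z$ is reduced of length $k$. Each $f_z^{\pm1}$ differs from $c_z^{\pm1}$ in at most two points of $I_n$, and $c_z^{\pm1}$ permutes $I_n$. By induction on $k$, the maps $f_w$ and $c_w$ differ in at most $2k$ points of $I_n$. Hence $g\cap f_w$ is thick, and in particular infinite.
\end{proof}

Applying these two lemmata to the graft system of Theorem~\ref{THM_Graft}, we obtain:

\begin{corollary}\label{COR_MCG}
There is a universally Sacks-indestructible maximal cofinitary group. It is free, and it remains a maximal eventually different family of permutations after forcing with any Sacks poset.
\end{corollary}

\subsection{Witnesses of size $\aleph_1$}\label{SEC_Small}

A forcing \emph{preserves non-meager sets} if every non-meager set of reals of the ground model stays non-meager in the extension. Cohen forcing does so, and so does every forcing with the Sacks property, in particular every Sacks poset (see \cite{BJ}). If $\nonM=\aleph_1$, a Hausdorff gap can take the place of Theorem~\ref{THM_Guess}.

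\begin{theorem}\label{THM_Small}
Assume $\nonM=\aleph_1$. Then every frame has a graft system with $|Z|=\aleph_1$ which catches every wide partial function $g\subseteq\Omega$ in every extension by a forcing that preserves non-meager sets.
\end{theorem}

\begin{proof}
Identify $\cantor$ with $\mathcal P(\omega)$, and fix a Hausdorff gap $\langle A_\alpha,A'_\alpha\mid\alpha<\omega_1\rangle$ (see \cite{Sche}). Thus the $A_\alpha$ are strictly $\subseteq^*$-increasing, the $A'_\alpha$ are $\subseteq^*$-decreasing, and $A_\alpha\subseteq^*A'_\alpha$. Moreover, no $\omega_1$-preserving extension contains a set $r$ with $A_\alpha\subseteq^*r\subseteq^*A'_\alpha$ for all $\alpha$. Let $Z:=\{A_\alpha\mid\alpha<\omega_1\}$ and
\[
L_\alpha:=\cantor\setminus\bigl(\{r\mid A_\alpha\subseteq^*r\subseteq^*A'_\alpha\}\cup\{A_\beta\mid\beta<\alpha\}\bigr).
\]
The $L_\alpha$ are $G_\delta$ sets whose union is $\cantor\setminus Z$ in every $\omega_1$-preserving extension. So $\K:=\K(\{L_\alpha\mid\alpha<\omega_1\})$ consists of $\aleph_1$ many $G_\delta$ sets, which cover $Y$ in every such extension.

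Write each $N\in\K$ as a decreasing intersection of open sets $O^N_n$. Let $\Omega^N_n$ be the set of all $u\in\Omega$ such that the closed ball of radius $2^{-\ell(u)}$ around $\pi(u)$ is contained in $O^N_n$, and such that $u\notin c_w$ in case $N=\{w\}\subseteq Y_Z$. For $s\in{}^\omega\Omega$ and $v\in\cantor$ let $h(N,s,v)$ be the set of all $s(n)$ such that
\begin{enumerate}[(i)]
\item $s(n)\in\Omega^N_n$ and $\ell(s(n))\in B_v$,
\item $\ell(s(n))$ exceeds every number in the supports of $s(0),\dots,s(n-1)$.
\end{enumerate}
This set is sparse and almost contained in each $\Omega^N_n$. It has finite intersection with $c_w$ for each $w\in Y_Z$. Indeed, this is clear if $N=\{w\}$. Otherwise $w\notin O^N_n$ for some $n$, and then $c_w\cap\Omega^N_n$ is finite by \eqref{EQ_Frame}.

Fix a non-meager $E\subseteq{}^\omega\Omega$ of size $\aleph_1$. For $N\in\K$ and $s\in E$ choose pairwise disjoint sets $W_{N,s}\subseteq\cantor$ of size $\aleph_1$, each non-meager in every non-empty open set. Under \CH, take disjoint Bernstein sets. Otherwise take distinct cosets of the subgroup generated by a non-meager set of size $\aleph_1$ and the eventually zero sequences. Index the triples $(N,s,v)$ with $N\in\K$, $s\in E$ and $v\in W_{N,s}$ bijectively by $Z$, and let $h_z$ be the corresponding set $h(N,s,v)$. Distinct triples have distinct $v$, so this is a graft system.

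Now work in an extension by a forcing that preserves non-meager sets. As $E$ is still non-meager, $\omega_1$ is preserved. Let $g\subseteq\Omega$ be a wide partial function such that $g\cap c_w$ is not thick for any $w\in Y_Z$. We have to find $z$ such that $g\cap h_z$ is infinite.

If $v$ is a Cohen real over the present model, then the point $y(v,g)$ of Lemma~\ref{LEM_Limit} lies in some $N\in\K$. For this $N$ the Borel set $M:=\{v\mid y(v,g)\in N\}$ is non-meager, hence comeager in a non-empty open set $U$.

Let $v\in M$. By Lemma~\ref{LEM_Limit}, $g^v\cap\Omega^N_n$ is infinite for every $n$. So every finite sequence in $\Omega$ can be extended by a point of $g$ satisfying (i) and (ii). Hence $g\cap h(N,s,v)$ is infinite for comeager many $s$. This condition is Borel in $(s,v)$. By the Kuratowski--Ulam theorem, for comeager many $s$ it holds for comeager many $v\in U$. Choose such an $s$ in $E$, and then such a $v$ in $W_{N,s}$. The index $z$ of $(N,s,v)$ is as required.
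\end{proof}

\begin{corollary}\label{COR_Small}
If $\nonM=\aleph_1$, then $\aE=\aP=\aG=\aleph_1$, with witnesses that are indestructible by every forcing which preserves non-meager sets. Consequently, $\cc\le\aleph_2$ implies $\aE=\aP=\aG=\nonM$.
\end{corollary}

\begin{proof}
All three cardinals lie between $\nonM$ and $\cc$; see \cite[Section~2.4]{BJ} for $\aE$ and \cite{BSZ} for $\aP$ and $\aG$. The first claim now follows from Theorem~\ref{THM_Small} and Lemmata~\ref{LEM_MED}, \ref{LEM_Cofinitary} and~\ref{LEM_Maximal}. If $\cc\le\aleph_2$, then $\nonM$ is $\aleph_1$ or $\cc$, which gives the second claim.
\end{proof}

\subsection{Other types of families}\label{SEC_Other}

Our argument uses that an intruder is a total function, so that it can be met on whichever of the almost disjoint sets $B_v$ we choose. An infinite subset of $\omega$ offers no such choice. We have not removed \CH\ from the results of \cite{FSch} on mad families, ultrafilters and partitions of Baire space into compact sets. For the first two types, to our knowledge, even indestructibility by a single Sacks real is not known to be attainable in \ZFC\ (see \cite{BY,CGH}).

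\begin{question}
Does \ZFC\ prove that there is a universally Sacks-indestructible mad family, or such a partition of Baire space into compact sets?
\end{question}

\begin{question}
Does \ZFC\ prove that there is a Cohen-indestructible maximal cofinitary group?
\end{question}

\end{document}
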